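\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Almost perfect nonlinear functions from cross products in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triprojective almost perfect nonlinear (APN) functions of G\"olo\u{g}lu and K\"olsch are cross products $v\times\f(v)$, where $\f$ is a semilinear map of $\F_{2^m}^3$. The construction makes sense in any number $\ell$ of variables. For $m$ large compared with $\ell$ and the Frobenius exponent, we determine exactly when it is APN. This happens for $\ell=3$, in one case for $\ell=4$, and never for $\ell\ge5$. In three variables we also determine all quadratic terms that can be added without losing the APN property. In both enlarged families the only APN permutations are the triprojective ones.
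\end{abstract}

\maketitle
\noindent\textbf{Keywords:} almost perfect nonlinear functions, APN permutations, semilinear maps.
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A function $F\colon\F_2^n\to\F_2^n$ is almost perfect nonlinear (APN) if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\ne0$. If $F$ is quadratic, its \emph{polar map}
\[
B(a,x)=F(x+a)+F(x)+F(a)+F(0)
\]
is biadditive, and $F$ is APN exactly when $\ker B(a,\cdot)=\{0,a\}$ for all $a\neq0$. Few infinite families of APN permutations are known. The largest one beyond power functions is due to G\"olo\u{g}lu and K\"olsch \cite{GK}, and it lives in odd dimensions divisible by three. This paper asks how far their construction can be pushed. For background see \cite{Carlet}.

\subsection{Notions of equivalence}
Functions $F$ and $A_1\circ F\circ A_2+A_3$, with $A_i$ affine and $A_1,A_2$ bijective, are called EA-equivalent. Thus $F$ is EA-equivalent to a permutation if and only if $F+L$ is bijective for some additive map $L$. This never happens for a quadratic APN function in even dimension \cite{Carlet}. Between quadratic APN functions, the coarser CCZ-equivalence coincides with EA-equivalence \cite{Yoshiara}.

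\subsection{Cross products and semilinear maps}
Throughout,
\[
q=2^m,\qquad \s=2^k,\qquad 1\le k<m,\qquad \gcd(k,m)=1,\qquad V=\F_q^\ell,
\]
and $\f(v)=Gv^\s$ is a $\s$-semilinear map of $V$. An \emph{eigenvector} of $\f$ is a nonzero $v$ with $\f v\in\F_qv$.

Ma, Liu and Huang \cite[Lemma 1]{MLH} observed that the functions of \cite{GK} are, after a linear change of variables, the maps $v\times\f v$ on $\F_q^3$. The root condition of \cite{GK} says that $\f$ has no eigenvector. In this language, the APN case of the main results of \cite{GK} reads as follows.

\begin{theorem}[\cite{GK}]\label{thm:GK}
If $\ell=3$ and $\f$ has no eigenvector, then $v\mapsto v\times\f v$ is APN. It is a permutation if and only if $m$ is odd.
\end{theorem}

The defining property of $\times$ can be imposed in any dimension.

\begin{definition}
A \emph{cross product} on $V$ is an alternating $\F_q$-bilinear map $\theta\colon V\times V\to \F_q^\ell$ such that $\theta(u,v)\ne0$ whenever $u,v$ are linearly independent.
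\end{definition}

Cross products exist for every $\ell\ge3$, for instance $uv^q+u^qv$ on $\F_{q^\ell}$. If $\theta(v,\f v)$ could be made APN for $\ell=5,7,\dots$, it would be a natural source of APN permutations in dimensions not divisible by three.

For $\ell=4$, the kernel of a surjective cross product $\Lambda^2V\to\F_q^4$ is a projective line missing the Klein quadric. All such lines are equivalent. So in suitable coordinates
\begin{equation}\label{eq:herm}
V=\E^2,\qquad \E=\F_{q^2},\qquad \theta(u,v)=u\otimes\bar v+v\otimes\bar u,
\end{equation}
with values in the Hermitian $2\times2$ matrices. Here the bar denotes the $q$-th power.

\subsection{Main results}
The first result turns Theorem~\ref{thm:GK} into a necessary and sufficient condition in every number of variables.

\begin{theorem}\label{thm:main}
Let $\ell\ge3$, let $\theta$ be a cross product on $V$ whose values span $\F_q^\ell$, and put $F(v)=\theta(v,\f v)$. Then $F$ is APN in the following two cases.
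\begin{enumerate}[(a)]
\item $\ell=3$ and $\f$ has no eigenvector.
\item $\ell=4$, $m$ is odd, and in the coordinates \eqref{eq:herm} we have $\f(v)=Hv^\tau$. Here $\tau$ is the extension of $\s$ to $\E$ that fixes $\F_4$, $H\in\mathrm{GL}(2,\E)$ has non-cube determinant, and $\f$ fixes no $\E$-line.
\end{enumerate}
If $m\ge5\ell(k+2)$, then $F$ is APN in no other case. In particular, it is not APN for $\ell\ge5$.
\end{theorem}

The spanning assumption loses nothing: for $q>2$ the image of $B(a,\cdot)$ for an APN function lies in no proper $\F_q$-subspace. Substituting $\f^{-1}v$ for $v$ shows that $k$ may be replaced by $m-k$ in this bound and in the next one.

The second result enlarges the trivariate family in another way. A \emph{quadratic map} of $\F_q^3$ is a triple of $\F_q$-quadratic forms. The map $Q(v)=(v_2v_3,v_3v_1,v_1v_2)$ has polar map $\times$. For $\alpha,\beta\in\F_q$ put
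\[
F_{\alpha,\beta}(v)=v\times\f v+\alpha Q(v)+\beta Q(\f v).
\]

\begin{theorem}\label{thm:quad}
Let $\ell=3$ and $m\ge15(k+2)$, and let $Q_1,Q_2$ be quadratic maps. The function $v\times\f v+Q_1(v)+Q_2(\f v)$ is APN if and only if $\f$ has no eigenvector and the function differs by an additive map from some $F_{\alpha,\beta}$ with $\alpha\beta\ne1$.
\end{theorem}

\begin{theorem}\label{thm:perm}
Let $m\ge7$ be odd and $k$ arbitrary. Suppose $\f$ has no eigenvector and $\alpha\beta\ne1$. Then $F_{\alpha,\beta}$ is EA-equivalent to a permutation if and only if $\alpha=\beta=0$.
\end{theorem}

So, in the stated ranges, the only APN functions of Theorems~\ref{thm:main} and~\ref{thm:quad} that are CCZ-equivalent to a quadratic permutation are those of Theorem~\ref{thm:GK}, up to equivalence. The new content of the three theorems is their necessity part. APN functions of the surviving shapes were known, as explained in Section~\ref{sec:comp}.

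\section{Proof of Theorem~\ref{thm:main}}

Let $\K$ be an algebraic closure of $\F_q$. Matrices over $\F_q$, and the maps $\theta$ and $\f$, are extended to $\K$ by the same formulas. We use two facts repeatedly: $\lambda\mapsto\lambda^{\s-1}$ permutes $\F_q^\times$, and $\s$-th powers have differential zero. The polar map of $F$ is
\[
B(a,x)=\theta(a,\f x)+\theta(x,\f a).
\]
Since $B(a,\lambda a)=(\lambda+\lambda^\s)\theta(a,\f a)$, the APN property forces $\f$ to have no eigenvector. In particular it forces $\f$ to be bijective, which we assume from now on.

\begin{lemma}\label{lem:points}
Let $m\ge5\ell(k+2)$. Let $X$ be an absolutely irreducible component, defined over $\F_q$, of an affine variety given by $\ell$ equations of degree at most $4\s$. Assume $0<\dim X\le2\ell$. If a polynomial $h$ of degree at most $4$ does not vanish on $X$, then $h\ne0$ at some point of $X(\F_q)$.
\end{lemma}

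\begin{proof}
Put $r=\dim X$ and $\delta=(4\s)^\ell$, so that $\deg X\le\delta$ and $q\ge\delta^5$. By \cite[Theorem 7.1]{CM}, for $q>2(r+1)\delta^2$ we have
\[
\#X(\F_q)\ge q^r-\delta^2q^{r-1/2}-5\delta^{13/3}q^{r-1}.
\]
Here the right side exceeds $q^r/2$. At most $4\delta q^{r-1}$ of these points satisfy $h=0$.
\end{proof}

\subsection{The case $\ell=3$}\label{sec:three}
Here $\theta$ is $\times$ followed by a linear bijection. Suppose $\f$ has no eigenvector. Then it has no invariant plane either (see \cite[Lemma 1]{MLH}). Indeed, the map induced on the quotient by such a plane would have a nonzero fixed vector. Then $\f+\mathrm{id}$ would not be surjective, and so would have a kernel.

Hence for $a\ne0$ the vectors $e_i=\f^ia$, $0\le i\le2$, form a basis. Moreover $\f e_2=d_0e_0+d_1e_1+d_2e_2$ with $d_0\ne0$. If $x=\sum x_ie_i$ and $\f x=\sum z_ie_i$, then
\begin{equation}\label{eq:z}
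z_0=d_0x_2^\s,\qquad z_1=x_0^\s+d_1x_2^\s,\qquad z_2=x_1^\s+d_2x_2^\s .
\end{equation}
The polar map of $F_{\alpha,\beta}$ is $a\times(\alpha x+\f x)+\f a\times(x+\beta\f x)$, which equals
\begin{equation}\label{eq:polar}
(x_2+\beta z_2)\,e_1\times e_2+(\alpha x_2+z_2)\,e_0\times e_2+(x_0+z_1+\alpha x_1+\beta z_0)\,e_0\times e_1 .
\end{equation}
If $\alpha\beta\ne1$, this vanishes only when $x_2=z_2=0$. Then $x_1=0$ and $x_0\in\F_2$. If $\alpha\beta=1$, all its values lie in a plane. So $F_{\alpha,\beta}$ is APN exactly when $\alpha\beta\ne1$. Taking $\alpha=\beta=0$ settles the case $\ell=3$.

\subsection{A hypersurface and a large Galois orbit}
The matrix $\theta(y,\cdot)$ kills $y$ and has rank $\ell-1$ at every nonzero $y\in V$. So its adjugate is $y\,\pi(y)^T$, where $\pi$ is a vector of forms of degree $\ell-2$. We have $\pi(y)\neq0$ exactly where the rank is $\ell-1$.

The entries of $\pi$ have no common factor. Otherwise their greatest common divisor would be a form over $\F_q$ of degree less than $\ell$, and it would have a nonzero root in $V$ by Chevalley--Warning. So $\pi$ vanishes on no hypersurface of $\K^\ell$. Define
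\[
\Omega_y(u,v)=\ip{\pi(y)}{\theta(u,v)},\qquad c(a)=\Omega_{\f a}(a,\f^2a).
\]
If $\pi(y)\ne0$, then $\Omega_y$ is a nonzero alternating form with $y$ in its radical. Every form $\ip{w}{\theta(\cdot,\cdot)}$ with $y$ in its radical is then a multiple of $\Omega_y$. Also
\begin{equation}\label{eq:dc}
dc=\Omega_{\f a}(\cdot,\f^2a).
\end{equation}

\begin{lemma}\label{lem:reduced}
The covector $\Omega_y(\cdot,\f y)$ vanishes on no hypersurface. Hence $c$ is squarefree of degree $1+(\ell-2)\s+\s^2$, and $dc\ne0$ at a general point of each component of $c=0$.
\end{lemma}

\begin{proof}
Suppose the covector vanishes on an irreducible hypersurface. Take a general point $y$ on it, so that $\pi(y)$ and $\pi(\f y)$ are nonzero. Let $\dot y$ be a tangent vector, and let $\dot\Omega$ be the derivative of $\Omega_y$ along $\dot y$.

Differentiating $\Omega_y(\cdot,\f y)=0$ gives $\dot\Omega(\cdot,\f y)=0$. So $\dot\Omega$ and $\Omega_y$ are both multiples of $\Omega_{\f y}$, and therefore $\dot\Omega$ is a multiple of $\Omega_y$. Differentiating $\Omega_y(\cdot,y)=0$ now gives $\Omega_y(\cdot,\dot y)=0$. Thus the radical of $\Omega_y$ contains a hyperplane, so $\Omega_y=0$. This is a contradiction. The second claim follows from \eqref{eq:dc}.
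\end{proof}

The next proposition is the main step. It needs neither a rational point on $c=0$ nor any information on how $c$ factors.

\begin{proposition}\label{prop:orbit}
Let $m\ge5\ell(k+2)$ and suppose $F$ is APN. Let $D$ be a component of $c=0$ over $\K$. Then at the generic point $x$ of $\f(D)$, the map $B(\cdot,x)$ has infinite kernel over an algebraic closure of $\K(\f(D))$.
\end{proposition}

\begin{proof}
Suppose not. Choose a general $a_0\in D$ and put $x_0=\f a_0$. Then $\pi(x_0)\ne0$, $dc\neq0$ at $a_0$, and $B(\cdot,x_0)$ has finite kernel in $\K^\ell$. By \eqref{eq:dc}, $a_0$ and $x_0$ are independent. Scale $a_0$ so that $l(a_0)=1$ for some coordinate function $l$. Consider the $\F_q$-variety
\[
X=\{(a,x,\nu): l(a)=1,\ \theta(x,\f a)=\nu\,\theta(a,\f x)\}.
\]
A point of $X$ with $\nu\ne0$ is the same as an $\F_\s$-line $\{\lambda a:\lambda^{\s}=\lambda/\nu\}$ in $\ker B(\cdot,x)$ on which $l\ne0$.

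\emph{A smooth point at $\nu=0$.} Fix a hyperplane $\Pi$ not containing $x_0$. Substitute $x=t\,\f a+\nu z$ with $z\in\Pi$. Where $\nu\ne0$ and $\f a\notin\Pi$, this identifies $X$ with
\[
Y=\{(a,t,z,\nu): l(a)=1,\ z\in\Pi,\ \theta(z,\f a)=\theta(a,\f x)\}.
\]
The map $\theta(\cdot,x_0)$ sends $\Pi$ bijectively onto $\pi(x_0)^\perp$. Since $c(a_0)=0$, there is a unique $z_0$ with $p=(a_0,1,z_0,0)\in Y$.

The differential of the $\ell$ equations at $p$ is $\theta(\dot z,x_0)+\theta(\dot a,\f^2a_0)$. The first term fills $\pi(x_0)^\perp$. The second pairs with $\pi(x_0)$ to give $dc(\dot a)$. This is nonzero for some $\dot a$ with $l(\dot a)=0$, because $dc\ne0$ and $dc(a_0)=c(a_0)=0$. Hence $Y$ is smooth of dimension $\ell$ at $p$, and $\nu$ is a local coordinate there.

Let $Y_0$ be the unique component of $Y$ through $p$. Near $p$, its fibre over $x_0$ is finite. Indeed, points with $\nu\ne0$ come from the finite kernel of $B(\cdot,x_0)$, and $p$ is the only point with $\nu=0$. So $Y_0$ dominates the $x$-space.

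\emph{A large orbit.} Now let $x$ be a generic point of $\K^\ell$. Let $\mathcal E$ be the kernel of $B(\cdot,x)$ over $\overline{\K(x)}$. By semicontinuity it is a finite $\F_\s$-space, say of dimension $e$.

Embed $\K(Y_0)$ in $\overline{\K(x)}$, and choose a valuation ring of $\overline{\K(x)}$ that dominates the local ring of $Y_0$ at $p$. The integral vectors form a subspace of $\mathcal E$. It is a proper subspace, since the generic point of $Y_0$ gives the non-integral vector $\nu^{-1/(\s-1)}a$.

Take any non-integral vector of $\mathcal E$ and write it as $\lambda a$, with $a$ integral and nonzero modulo the maximal ideal. Then $\theta(x,\f a)=\nu\,\theta(a,\f x)$, where $\nu=\lambda^{1-\s}$ lies in the maximal ideal. After reduction, $\f a$ is proportional to $x_0$. So we may assume that $l(a)=1$ and that $a$ reduces to $a_0$.

Write $x=t\,\f a+\nu z$ with $z\in\Pi$. Then $\theta(z,\f a)=\theta(a,\f x)$, and $\theta(\cdot,x_0)$ is injective on $\Pi$. So $z$ is integral and reduces to $z_0$, and $t$ reduces to $1$. Thus $(a,t,z,\nu)$ specializes to $p$. As $x$ is generic, this point is a generic point of $Y_0$.

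It follows that all non-integral lines of $\mathcal E$ are conjugate over $\K(x)$. There are at least $\s^{e-1}$ of them, while $\mathcal E$ has $(\s^e-1)/(\s-1)<2\s^{e-1}$ lines in all. So their orbit is the only one containing more than half of the lines. It is therefore stable under all automorphisms over $\F_q(x)$. This means that the component $X_0$ of $X$ corresponding to $Y_0$ is defined over $\F_q$.

Neither $\nu$ nor $a\wedge x$ vanishes on $X_0$. By Lemma~\ref{lem:points}, $X_0$ has an $\F_q$-point with $\nu\ne0$ and with $a,x$ independent. Choose $\lambda\in\F_q$ with $\lambda^{\s-1}=1/\nu$. Then $B(\lambda a,x)=0$, which contradicts the APN property.
\end{proof}

\subsection{Hypersurfaces with infinite kernels}

\begin{proposition}\label{prop:rank2}
Let $D'$ be an irreducible hypersurface, and suppose $B(\cdot,x)$ has infinite kernel at its generic point $x$. Then $c(x)=0$, and $\Omega_{\f x}$ has rank $2$.
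\end{proposition}

\begin{proof}
Write $B(s,x)=Ps+R\,\f s$, where $P=\theta(\cdot,\f x)$ and $R=\theta(x,\cdot)$. Both matrices have rank $\ell-1$, with kernels spanned by $\f x$ and $x$ respectively.

An infinite closed subgroup of a vector group contains the image of a nonzero additive polynomial map $\lambda\mapsto\sum\lambda^{2^i}u_i$. Group the exponents $i$ by their residue modulo $k$ and compare coefficients. This gives vectors $s_0,\dots,s_r$ over $\overline{\K(D')}$, with $s_0,s_r\ne0$, such that
\[
Ps_0=0,\qquad Ps_{j+1}=R\,\f s_j,\qquad R\,\f s_r=0 .
\]
Put $s_{r+1}=0$ and $t_0=\f x$, so that $s_0=\gamma t_0$ with $\gamma\ne0$. We construct vectors $t_j$ over $\K(D')$ with $Pt_{j+1}=R\,\f t_j$ and
\[
s_j\in\gamma^{\s^j}t_j+\langle t_0,\dots,t_{j-1}\rangle .
\]
Given $t_0,\dots,t_j$, the relation $Ps_{j+1}=R\,\f s_j$ shows that $R\,\f t_j$ is in the image of $P$. So $t_{j+1}$ exists over $\K(D')$, and it has the stated property. Pairing with $\pi(\f x)$ gives
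\begin{equation}\label{eq:chain}
\Omega_{\f x}(x,\f t_j)=0\qquad(0\le j\le r).
\end{equation}
The case $j=0$ is $c(x)=0$.

Let $\partial$ be a $\K$-derivation of $\K(D')$. It kills the entries of $\Omega_{\f x}$ and of $\f t_j$, because they are squares in $\K(D')$. So \eqref{eq:chain} gives $\Omega_{\f x}(\partial x,\f t_j)=0$. The vectors $\partial x$ span a hyperplane $T$. Hence all covectors $\Omega_{\f x}(\cdot,\f t_j)$ are multiples of $n=\Omega_{\f x}(\cdot,\f^2x)$, which is nonzero by Lemma~\ref{lem:reduced}.

Since $\f s_r$ is a nonzero multiple of $x$, the vector $x$ lies in the span of the $\f t_j$. Thus $\Omega_{\f x}(\cdot,x)=\eta\, n$ for some $\eta\in\K(D')$. Applying $\partial$ once more gives $\Omega_{\f x}(\cdot,\partial x)=(\partial\eta)\,n$. So $\Omega_{\f x}$ maps the hyperplane $T$ into a line, and its rank is at most $2$.
\end{proof}

Let $\mathcal C$ be the hypersurface $c=0$. If $m\ge5\ell(k+2)$ and $F$ is APN, the two propositions give
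\begin{equation}\label{eq:conclusion}
\f(\mathcal C)\subseteq\mathcal C,\qquad\text{and}\qquad \operatorname{rank}\Omega_y\le2\ \text{ for all }y\in\f^2(\mathcal C).
\end{equation}

\subsection{The case $\ell\ge5$}

\begin{proof}[Proof of Theorem~\ref{thm:main} if $\ell\ge5$]
Suppose first that every $\Omega_y$ has rank at most $2$. Take a nonzero $y\in V$, and take $y'\in V$ outside the radical of $\Omega_y$. The forms $\Omega_y$ and $\Omega_{y'}$ are not proportional. Their radicals have codimension $2$, so they share a nonzero $y''\in V$. Then both forms are multiples of $\Omega_{y''}$, a contradiction.

So some $4\times4$ Pfaffian of $\Omega_y$ is a nonzero form of degree $2(\ell-2)$ in $y$. If $F$ is APN, then by \eqref{eq:conclusion} this form vanishes on $\f^2(\mathcal C)$. The semilinear bijection $\f$ preserves the degree of a reduced hypersurface. Lemma~\ref{lem:reduced} therefore gives
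\[
1+(\ell-2)\s+\s^2\le2(\ell-2).
\]
This is false, since $\s\ge2$.
\end{proof}

\subsection{The case $\ell=4$}

\begin{proof}[Proof of Theorem~\ref{thm:main} if $\ell=4$]
Use the coordinates \eqref{eq:herm}. For nonzero $y\in V$, the radical of $\Omega_y$ is $\E y$. We first show that if $F$ is APN and $m\ge20(k+2)$, then $\f$ is semilinear over $\E$.

Put $\Omega'_y(u,v)=\Omega_{\f y}(\f u,\f v)^{1/\s}$ and $c'(a)=c(\f a)^{1/\s}=\Omega'_{\f a}(a,\f^2a)$. The entries of $\Omega'_y$ are quadratic forms in $y$, and $c'$ is a form of the same degree as $c$. By \eqref{eq:conclusion}, $c'$ vanishes on $\mathcal C$. So $c'=\kappa c$ for a nonzero constant $\kappa$.

Comparing differentials shows that $\Xi_y=\Omega'_y+\kappa\Omega_y$ satisfies $\Xi_y(\cdot,\f y)=0$. The coordinates of $\f y$ form a regular sequence of degree $\s$. By exactness of the Koszul complex, $\Xi_y=\omega(\f y,\cdot,\cdot)$ for an alternating $3$-form $\omega$ with coefficients of degree $2-\s$. So $\omega$ is constant. We also have $\Xi_y(y,\cdot)=0$, and differentiating $\omega(\f y,y,\cdot)=0$ gives $\Xi_y=0$. Comparing radicals yields $\f(\E y)=\E\,\f y$. Thus $\f$ preserves the spread of $\E$-lines, and so $\f(v)=Hv^\tau$ for an extension $\tau$ of $\s$.

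It remains to decide, for any $m$, when such a $\f$ gives an APN function. If $\f$ fixes an $\E$-line, then $F$ maps that line into an $\F_q$-line and is not APN. Otherwise, for $a\neq0$ the vectors $e_0=a$ and $e_1=\f a$ form an $\E$-basis. We have
\[
\f e_1=d_0e_0+d_1e_1,\qquad d_0=\det H\cdot\det(a,\f a)^{\tau-1}.
\]
Let $x=x_0e_0+x_1e_1$. Reading off the coefficients of $e_i\otimes\bar e_j$, we find that $B(a,x)=0$ if and only if
\[
x_1\in\F_q,\qquad d_0x_1^\tau\in\F_q,\qquad \bar x_0=x_0^\tau+d_1x_1^\tau .
\]
If $d_0\in\F_q$, there are at least $q$ solutions. If $d_0\notin\F_q$, then $x_1=0$ and $\bar x_0=x_0^\tau$.

By Chevalley--Warning over $\F_2$, every $\F_q$-line of $\E$ contains a value $\det(a,\f a)$ with $a\neq0$. So $d_0\notin\F_q$ for all $a$ exactly when $\det H\notin\F_q^\times(\E^\times)^{\tau-1}$. This requires $\tau$ to fix $\F_4$, and hence $m$ to be odd. The condition then says that $\det H$ is not a cube. In that case the only solutions of $\bar x_0=x_0^\tau$ are $0$ and $1$. This is (b).
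\end{proof}

\section{Proof of Theorem~\ref{thm:quad}}

Now $\ell=3$. Sufficiency was shown in Section~\ref{sec:three}, so let $F$ be APN. The polar maps of $Q_1$ and $Q_2$ vanish on proportional pairs. As before, it follows that $\f$ has no eigenvector.

Define the $\s$-semilinear bijection $M$ by $M(u\times v)=\f u\times\f v$. Then $v\perp w$ if and only if $\f v\perp Mw$, so $M$ has no eigenvector either. Let $\psi\in\{\f,M\}$. Every plane of $V$ has a basis $e_0,e_1=\psi e_0$, and with $e_2=\psi e_1$ we have
\[
(se_0+te_1)\times\psi(se_0+te_1)=s^{1+\s}e_0\times e_1+st^\s e_0\times e_2+t^{1+\s}e_1\times e_2 .
\]
Consequently:
\begin{equation}\label{eq:plane}
\text{for $p\ne0$, the form $\det(p,z,\psi z)$ in $z$ is nonzero on every plane of $V$.}
\end{equation}

The polar maps of $Q_1(v)$ and $Q_2(\f v)$ are $C(a\times x)$ and $N(a\times x)$, where $C$ is linear and $N$ is $\s$-semilinear. We must show that $C$ is a scalar and that $N$ is a multiple of $M$. Rescaling $a$ and $x$ shows that
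\begin{equation}\label{eq:star}
R\,a\times\f x+S\,x\times\f a+C(a\times x)+RS\,N(a\times x)=0
\end{equation}
has no solution with $R,S\in\F_q^\times$ and independent $a,x\in V$.

\begin{lemma}\label{lem:dets}
Let $L$ be linear or $\s$-semilinear, and not a multiple of the identity or of $M$. Then
\[
f_L(w)=\det(w,Mw,Lw)\qquad\text{and}\qquad g_L(w)=\det(Mw,MLw,Lw)
\]
are nonzero polynomials. If $w\in V$ and $f_L(w)g_L(w)\ne0$, then $u=w\times Lw$ and $v=w\times M^{-1}Lw$ form a basis of $w^\perp$. Moreover $\f v\notin w^\perp$, and $u\times\f v=T\,L(u\times v)$ with $T\in\F_q^\times$.
\end{lemma}

\begin{proof}
If $L$ is semilinear, then $f_L$ has gradient $Mw\times Lw\neq0$. Let $L$ be linear, and suppose $f_L=\ip{Mw}{w\times Lw}$ is zero. The coordinates of $Mw$ form a regular sequence of degree $\s\ge2$. So $w\times Lw=p\times Mw$ for a constant vector $p$. Pairing with $w$ and differentiating gives $p=0$. Then $L$ is a scalar, a contradiction.

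Suppose $g_L=0$. If $L$ is bijective, substituting $z=Lw$ gives $f_{ML^{-1}}=0$, which contradicts the first part. If $L$ has rank $2$ and kernel vector $p$, then $\det(Mp,Mz,z)=0$ on the image of $L$, which contradicts \eqref{eq:plane}. If the image of $L$ is spanned by one vector $z$, then $\det(Mw,Mz,z)=0$ for all $w$. This makes $z$ an eigenvector of $M$, again a contradiction.

Finally, $u\times v=\det(w,Lw,M^{-1}Lw)\,w$, which is nonzero when $g_L(w)\ne0$. Both $u$ and $\f v$ are orthogonal to $Lw$. They are independent, since $\f v\perp Mw$ while $\ip{u}{Mw}=f_L(w)\neq0$. The remaining claims follow.
\end{proof}

The products of such polynomials used below have degree less than $q$. So they take a nonzero value on $V$.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
\emph{Step 1: $C$ is a scalar.} Suppose not. With $T=1/S$, equation \eqref{eq:star} becomes
\[
x\times\f a+T\,C(a\times x)+R\,\bigl(T\,a\times\f x+N(a\times x)\bigr)=0 .
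\]
We look for an $\F_q$-solution with $R=0$, $T\ne0$ and $a\times x\ne0$, at which the differential in $(a,x)$ is surjective. Given one, the component through it is defined over $\F_q$ and $R$ does not vanish on it. Lemma~\ref{lem:points} then gives a forbidden solution of \eqref{eq:star}.

A vector $\xi$ is orthogonal to the image of this differential exactly when
\begin{equation}\label{eq:xi}
C^T\xi\times x=0\qquad\text{and}\qquad \xi\times\f a=T\,C^T\xi\times a .
\end{equation}

If $C$ has rank at least $2$, take $(x,a)=(u,v)$ from Lemma~\ref{lem:dets} with $L=C$. When the rank is $2$, choose $w$ not orthogonal to $\f^{-1}(\ker C^T)$, so that $C^T\f a\ne0$. If $C^T\xi\ne0$, then \eqref{eq:xi} puts $\f a$ in the plane $\langle a,x\rangle=w^\perp$, which is false. So $C^T\xi=0$ and $\xi\in\langle\f a\rangle$. Hence $\xi=0$.

If $C$ has rank $1$, write $Cw=\ip{p}{w}z$. The $q+1$ planes through $p$ give $q+1$ projective points $a$ with $\det(p,a,\f a)=0$. By \eqref{eq:plane}, at most $\s+1$ of them satisfy $\ip{\f a}{z}=0$, and at most one has $\f a\in\langle p\rangle$. Choose another one, and put $x=\f a$ and $T=1$. Then \eqref{eq:xi} gives $\ip{\xi}{z}=0$ and $\xi\in\langle\f a\rangle$. Hence $\xi=0$ again.

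So $C$ is a scalar $\alpha$.

\emph{Step 2: $N$ is a multiple of $M$.} Suppose not. With $\varepsilon=1/R$, equation \eqref{eq:star} becomes
\[
a\times\f x+S\,N(a\times x)+\varepsilon\,(S\,x\times\f a+\alpha\,a\times x)=0 .
\]
Lemma~\ref{lem:dets} with $L=N$ gives an $\F_q$-solution with $(a,x)=(u,v)$, $\varepsilon=0$ and $S\neq0$. At this point the differential in $a$ has image $(\f x)^\perp$. The derivative in $\varepsilon$ pairs with $\f x$ to give
\[
S\ip{x}{M(a\times x)}+\alpha\ip{x}{a\times\f x}=S\ip{x}{(M+\alpha N)(a\times x)} .
\]
This is a nonzero multiple of $\det(w,M^{-1}Nw,(M+\alpha N)w)$. For $\alpha=0$ that determinant is $f_{M^{-1}N}(w)$. For $\alpha\ne0$ it vanishes exactly when $g_{M+\alpha N}(w)$ does. So we can choose $w$ to make it nonzero.

The solution is then a smooth point on a $5$-dimensional component defined over $\F_q$. Near it, the solutions with $\varepsilon=0$ have dimension at most $4$. Indeed, the direction of $a\times x$ determines $a$ and $x$ up to scalars, and these determine $S$. So $\varepsilon$ does not vanish on the component. Lemma~\ref{lem:points} again gives a forbidden solution of \eqref{eq:star}.

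Thus $N=\beta M$, and $F$ has the same polar map as $F_{\alpha,\beta}$. By Section~\ref{sec:three}, $\alpha\beta\ne1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:perm}}

The map $g=\f^m$ is linear and commutes with $\f$, so its characteristic polynomial lies in $\F_2[X]$. If $1$ were an eigenvalue, the invariant subspace $\ker(g+1)$ would be all of $V$. Then $\f$ would have a fixed vector by Hilbert's Theorem 90. So the polynomial is an irreducible cubic, and $g$ has order $7$ (compare \cite[Lemma 2]{MLH}).

Put $g'=g^{-T}$, so that $gu\times gv=g'(u\times v)$. Replace $Q$ by $\sum_{j=0}^6g'^{-j}\circ Q\circ g^j$. This changes $F_{\alpha,\beta}$ only by an additive map, and afterwards $F_{\alpha,\beta}\circ g=g'\circ F_{\alpha,\beta}$.

\begin{lemma}\label{lem:nolinear}
If $F_{\alpha,\beta}+L$ is bijective for some additive $L$, then $F_{\alpha,\beta}$ is bijective.
\end{lemma}

\begin{proof}
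The condition on $L$ is that $F_{\alpha,\beta}(a)+L(a)$ lies outside the index two subgroup $\operatorname{im}B(a,\cdot)$ for all $a\ne0$. It is therefore preserved by sums of an odd number of such maps. So it holds for $L'=\sum_{j=0}^6g'^{-j}Lg^j$, and $L'g=g'L'$. The minimal polynomials of $g$ and $g'$ over $\F_2$ are the two distinct irreducible cubics. Hence $L'=0$.
\end{proof}

Keep the notation of Section~\ref{sec:three}, and put
\[
\Delta=\det(e_0,e_1,e_2),\qquad p_i=\ip{e_i}{Q(e_0)}/\Delta,\qquad r_i=\ip{e_i}{Q(e_1)}/\Delta .
\]

\begin{lemma}\label{lem:r}
There is an $a\ne0$ with $r_0\ne0$. There is also an $a\ne0$ for which exactly one of $r_0,r_1$ vanishes.
\end{lemma}

\begin{proof}
In an eigenbasis of $g$, equivariance forces $Q(y)$ to be a nonzero multiple of $(y_2y_3,y_3y_1,y_1y_2)$.

If $3\mid m$, the eigenbasis is defined over $\F_q$, and $\f$ permutes its three axes cyclically. Choose $e_1$ with exactly two nonzero coordinates. Then $r_1=0$ and $r_0\neq0$.

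If $3\nmid m$, then $V$ is a line over $\F_q[g]\cong\F_{q^3}$. In this case $r_1\ne0$ and $r_0/r_1=\Tr_{\F_{q^3}/\F_q}(e_0/e_1)$. The map $\f$ is semilinear over $\F_{q^3}$, and its automorphism has fixed field $\F_2[g]\cong\F_8$. So $e_0/e_1$ runs through a coset of the subgroup of index $7$ in $\F_{q^3}^\times$. By Gauss sums, the number of elements of trace zero in this coset lies between $(q-1)(q+1\pm6\sqrt q)/7$. For $m\ge7$ this number is positive and smaller than the size of the coset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
For $\alpha=\beta=0$ use Theorem~\ref{thm:GK}. Otherwise we may assume $\beta\ne0$, because substituting $\f^{-1}v$ for $v$ replaces $(\f,\alpha,\beta)$ by $(\f^{-1},\beta,\alpha)$. By Lemma~\ref{lem:nolinear}, it suffices to derive a contradiction when $F_{\alpha,\beta}$ itself is bijective.

Put $t_i=\alpha p_i+\beta r_i$ and $\gamma=1+\alpha\beta$. Then
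\[
F_{\alpha,\beta}(a)=t_0\,e_1\times e_2+t_1\,e_0\times e_2+(1+t_2)\,e_0\times e_1 .
\]
By \eqref{eq:z} and \eqref{eq:polar}, the equation $B(a,x)=F_{\alpha,\beta}(a)$ forces $x_2=(t_0+\beta t_1)/\gamma$ and $z_2=(t_1+\alpha t_0)/\gamma$. It is solvable if and only if $\Tr(1+\Psi(a))=0$, where $\Tr$ is the absolute trace and
\[
\Psi(a)=t_2+\alpha^\s z_2+(d_1+\beta d_0+\alpha^\s d_2)\,x_2^\s .
\]
Since $m$ is odd, bijectivity means that $\Tr\Psi(a)=0$ for all $a\neq0$.

Replace $a$ by $\lambda a$ and put $\mu=\lambda^{\s-1}$. Each quantity is multiplied by a power of $\mu$, with the following exponents:
\[
\begin{array}{ccccccccc}
p_0&p_1&p_2&r_0&r_1&r_2&d_0&d_1&d_2\\ \hline
-2-\s&-1-\s&-1&-\s&1-\s&1&1+\s+\s^2&\s+\s^2&\s^2
\end{array}
\]
So $\Psi(\lambda a)$ is a Laurent polynomial in $\mu$. Its exponents are among
\[
0,\quad \pm2^j,\quad 1-\s,\quad -1-\s,\quad -2-\s,\quad 1+\s,\quad 1+2\s .
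\]
The last two have the coefficients $A_1=\beta d_0(\beta r_0/\gamma)^\s$ and $A_2=\beta d_0(\beta^2r_1/\gamma)^\s$.

The cyclotomic class of $1+\s$ modulo $q-1$ has size $m$ and binary weight $2$. Among the other exponents, only $1+2\s$ and $1-\s$ can have weight $2$. The exponent $1-\s$ has weight $2$ only for $k=m-2$. It then lies in the class of $3$, and $1+\s$ does not. The exponent $1+2\s$ lies in the class of $1+\s$ exactly when $2k+1=m$.

The trace vanishes for all $\mu\ne0$. Hence $A_1=0$ for all $a$ if $2k+1\ne m$, and $A_1=A_2^\s$ for all $a$ if $2k+1=m$. Both alternatives contradict Lemma~\ref{lem:r}.
\end{proof}

\section{Comparison with existing results}\label{sec:comp}

Case (a) of Theorem~\ref{thm:main} is Theorem~\ref{thm:GK}. Its converse for $\ell=3$ is elementary, and its members were sorted into CCZ-classes in \cite{MLH}. The binomials of Budaghyan, Carlet and Leander \cite{BCL} on $\F_{2^{3m}}$ and $\F_{2^{4m}}$ have the form $\theta(v,\f v)$. The latter are instances of case (b). Theorem~\ref{thm:main} explains why $3$ and $4$ are the only numbers to appear.

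The cross product $uv^q+u^qv$ gives the following special case. The functions in it are isotopic shifts of $x^{q+1}$ in the sense of \cite{BCCCV}.

\begin{corollary}
Let $\ell\ge5$ and $m\ge5\ell(k+2)$. For $c_0,\dots,c_{\ell-1}\in\F_{q^\ell}$ put $L(x)=\sum_ic_ix^{\s q^i}$. Then $xL(x)^q+x^qL(x)$ is not APN on $\F_{q^\ell}$.
\end{corollary}

These polynomials have degree growing with $q$. So they are not covered by the classification of quadratic exceptional APN polynomials in \cite{Exc}, which concerns a fixed polynomial.

The quadrinomials of Bracken, Byrne, Markin and McGuire \cite{BBMM} have the shape $F_{\alpha,\beta}$. So do the functions $L(z)^{q+1}+vz^{q+1}$ of Li, Zhou, Li and Qu \cite{LZLQ}. Theorem~\ref{thm:quad} shows that no other quadratic terms can be added. Theorem~\ref{thm:perm} shows that these terms yield no further permutations.

Disproving the APN property by means of an absolutely irreducible component is a standard method, going back to Janwa, McGuire and Wilson \cite{JMW}. Such a component is often found through a smooth rational point, as in the proof of Theorem~\ref{thm:quad}. In Proposition~\ref{prop:orbit} the smooth point need not be rational. The component descends to $\F_q$ because it carries more than half of the solutions.

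\section{Conclusion and further notes}

The natural hope was that Theorem~\ref{thm:GK} extends to every odd number of variables. Theorem~\ref{thm:main} refutes this for all cross products and all semilinear maps, once $m$ is large. The results have limits. They produce no new APN permutations. The necessity parts of Theorems~\ref{thm:main} and~\ref{thm:quad} require $\min(k,m-k)$ to be at most a fixed fraction of $m$, a restriction that comes from counting points. Two questions remain open here.

\begin{problem}
Prove Theorems~\ref{thm:main} and~\ref{thm:quad} with a lower bound on $m$ that does not depend on $k$.
\end{problem}

\begin{problem}
Extend Theorem~\ref{thm:main} to arbitrary bilinear maps $\theta$. In particular, for prime $\ell\ge5$ and large odd $m$, is every APN function $\theta(v,\f v)$ equivalent to a Gold function?
\end{problem}

\end{document}
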